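\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\us}{u^{\mathsf{s}}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Minimax Regret for Online Bayesian Persuasion\\ with Partial Feedback}
\author{Claude}
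\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Bayesian persuasion with partial feedback, a sender repeatedly faces receivers whose types are picked by an adversary, and sees only their actions. For one receiver with $m$ types, Bernasconi et al.\ (2023) obtain regret $O(m^{3/2}\sqrt{T\log T})$ by a reduction to linear bandits. The best linear bandit algorithms lower this to $O(m\sqrt{T\log T})$.
First, we prove that the minimax regret is $\Theta(\min\{T,m\sqrt T\})$, a rate which we show to be unattainable for general noisy adversarial linear bandits.
Then, we determine the dependence on the number $d$ of states. For a fixed number of actions and $T\ge \mathrm{poly}(m)$, the minimax regret is $\Theta(\sqrt{mT})$ if $d=2$, and $\Theta(\sqrt{mdT\log(em/d)})$ if $3\le d\le m$.
Finally, in the multi-receiver setting, we remove the assumption that the set of type profiles is known. Regret $T^{2/3}$ is achievable with a factor polynomial in the instance parameters and the number of profiles, and no smaller exponent is.
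\end{abstract}

\section{Introduction}

\emph{Bayesian persuasion} \citep{KG11} models a sender who observes a state of nature and chooses how much of it to disclose. The sender commits to a signaling scheme, and each receiver best responds to the posterior induced by their signal. Designing a good scheme requires knowing the receivers' payoffs.

\citet{CCMG20} relaxed this requirement by introducing \emph{online Bayesian persuasion}. In each of $T$ rounds, an adversary picks the receiver's type from $m$ known possibilities. Under \emph{partial feedback}, where only the receiver's action is observed, they obtained regret of order $T^{4/5}$. \citet{CMCG21} extended the model to $n$ receivers, under full feedback.

The closest work to ours is by \citet{BCCMGT23}, who reduce any online problem with finitely many loss functions to adversarial linear bandits. This gives regret $O(m^{3/2}\sqrt{T\log T})$ for one receiver.\footnote{The exponent is printed as $2/3$ in their Section~4. The corollary from which the bound is derived gives $3/2$, and Theorem~\ref{thm:lower} below rules out $2/3$.} For many receivers it gives $O(D^{3/2}\sqrt{T\log T})$, provided that the type profiles come from a \emph{known} set of size $D$. They remark that discovering this set online appears to be infeasible under partial feedback.

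Running their reduction with the algorithm of \citet{BCK12} gives $O(m\sqrt{T\log T})$, and we regard this as the bound to beat. Later work on the closely related Stackelberg games obtains $O(m\sqrt T\log T)$ for stochastic types \citep{BBCCHW26,PLHP26}, and $O(\sqrt T)$ with a game-dependent factor in security games \citep{CZWJ26}. The best lower bound we know of is $\Omega(\sqrt{mT})$, proved for Stackelberg games by \citet{PLHP26}.

\paragraph{Contributions}
We start with an algorithm that has regret $4D\sqrt T$ against any adversary with $D$ loss functions (Section~\ref{sec:finite}). A better general-purpose linear bandit algorithm could not give this bound: with noisy observations the regret is $\Omega(D\sqrt{T\log(T/D^2)})$.
We then show that the minimax regret with one receiver is $\Theta(\min\{T,m\sqrt T\})$. For a fixed number of actions and $T\ge\mathrm{poly}(m)$, we find it up to constants for every number of states (Section~\ref{sec:known}).
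In the last part we consider many receivers and an \emph{unknown} set of $D$ type profiles (Section~\ref{sec:unknown}). With $d$ states, we obtain regret $O(n^2mdD^3T^{2/3})$, and we prove that no bound with a polynomial factor has a smaller exponent of $T$.

All our results concern regret. Polynomial running time is excluded by the hardness result of \citet{CCMG20}. We leave open the exact logarithmic factor for $d<m$ when the number of actions grows or the horizon is short, and the best polynomial in Section~\ref{sec:unknown}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\co$ for the convex hull. Logarithms are natural.

There are $n$ receivers with a common finite action set $A$. Receiver $r$ has a set $\cK_r$ of $m\ge2$ types, and $\cK=\prod_r\cK_r$ is the set of \emph{type profiles}. The state is drawn from a prior $\mu$ with full support on a set $\Theta$ of size $d$. Type $k$ of receiver $r$ has payoff $u^r_k:A\times\Theta\to[0,1]$, and the sender has payoff $\us:A^n\times\Theta\to[0,1]$. The sender knows all of these.

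As in \citet[Section~4]{BCCMGT23}, the sender uses direct and persuasive schemes. A \emph{signal} for receiver $r$ is a vector $\va^r\in A^{\cK_r}$ that recommends an action to each type. A scheme $\phi$ assigns to each state $\theta$ a distribution $\phi_\theta$ over signal profiles $\va=(\va^1,\dots,\va^n)$, with marginals $\phi^r_\theta$. The signal $\va^r$ induces the posterior $\xi_\theta\propto\mu_\theta\phi^r_\theta(\va^r)$. The scheme is \emph{persuasive} if, for every signal of positive probability, each $a^r_k$ is a best response of type $k$ to the posterior. Persuasive schemes form a polytope $\cP$. Receivers follow the recommendations, so type profile $\vk$ plays $\va(\vk)=(a^1_{k_1},\dots,a^n_{k_n})$ and
\[
\us(\phi,\vk)=\sum_{\theta}\sum_{\va}\mu_\theta\,\phi_\theta(\va)\,\us(\va(\vk),\theta).
\]

We use two standard facts. First, take a scheme with arbitrary signals and attach a best response to each signal and type. Merging signals with equal recommendations turns it into an element of $\cP$. Second, if $p\,\xi\le\mu$ coordinatewise, then sending a signal with probability $p\,\xi_\theta/\mu_\theta$ in state $\theta$ induces the posterior $\xi$ with probability $p$.

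An oblivious adversary fixes $\vk_1,\dots,\vk_T$. In round $t$ the sender picks $\phi_t\in\cP$ and observes the state, the signal profile $\va_t$, and the actions $\va_t(\vk_t)$. The regret is
\[
R_T=\max_{\phi\in\cP}\sum_{t=1}^T\us(\phi,\vk_t)-\sum_{t=1}^T\E[\us(\phi_t,\vk_t)].
\]
Lower bounds on $R_T$ refer to the worst sequence for the given algorithm.

\section{Learning with a Finite Number of Losses without Logarithmic Factors}\label{sec:finite}

Consider an agent with a decision set $\cX$. Each $x\in\cX$ specifies a known distribution of a loss vector $v\in[0,1]^D$, and we let $L_k(x)=\E[v_k]$. The adversary fixes $k_1,\dots,k_T\in[D]$. In round $t$ the agent plays $x_t$, a vector $v_t$ is drawn accordingly, and the agent observes $v_t$ and the number $v_{t,k_t}$. The regret is $R_T=\sum_t\E[L_{k_t}(x_t)]-\min_x\sum_tL_{k_t}(x)$. When $v$ is deterministic, this is the bandit setting of \citet[Section~3]{BCCMGT23}. We take $\cX$ finite, since it suffices to keep one optimal decision for each sequence.

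The first step is to round the losses. Draw $U$ uniformly from $(0,1]$ and let $z_k=\one[v_k\ge U]$. Then $\E[z_k]=L_k(x)$, and the agent can compute both the vector $z$ and the bit $z_{k_t}$. Let $q_x$ be the law of $z$ under $x$, let $\cZ\subseteq\{0,1\}^D$ be the union of the supports of these laws, and let
\[
N=|\cZ|\le2^D,\qquad \cQ=\co\{q_x:x\in\cX\}.
\]
We run exponential weights on $\cZ$, projected onto $\cQ$.

Some vectors of $\cZ$ may have tiny probability under every element of $\cQ$. Forced exploration therefore cannot keep the least-squares estimator of \citet{DHK07} and \citet{BCK12} bounded. Instead, given $q\in\cQ$ and $\eta>0$, we damp the vectors of high leverage by solving
\begin{equation}\label{eq:fixed}
\Sigma=\eta^3I+\sum_{y\in\cZ}q(y)w(y)\,yy^\top,\qquad w(y)=\frac1{1+\eta\,y^\top\Sigma^{-1}y}.
\end{equation}
This is a regularized form of the scatter equation of \citet{M76}. Estimators reweighted by leverage also appear in corrupted linear bandits \citep{DG26}.

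\begin{algorithm}[ht]
\caption{\textsc{Rounded Exponential Weights}}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE learning rate $\eta$
\STATE $\tilde q_1\gets$ the uniform distribution on $\cZ$
\FOR{$t=1,\dots,T$}
\STATE $q_t\gets\arg\min_{q\in\cQ}\KL(q\,\|\,\tilde q_t)$
\STATE Write $q_t=\sum_x\lambda_t(x)q_x$ as a convex combination and play $x_t\sim\lambda_t$
\STATE Round the feedback to obtain $z_t$ and $z_{t,k_t}$
\STATE $(\Sigma_t,w_t)\gets$ a solution of \eqref{eq:fixed} for $q_t$
\STATE $\hat\ell_t(y)\gets w_t(y)\,w_t(z_t)\,(y^\top\Sigma_t^{-1}z_t)\,z_{t,k_t}$ for all $y\in\cZ$
\STATE $\tilde q_{t+1}(y)\propto q_t(y)\exp(-\eta\hat\ell_t(y))$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:finite}
With $\eta=\sqrt{\log N/(4DT)}$, Algorithm~\ref{alg:main} guarantees
\[
R_T\le4\sqrt{DT\log N}\le 4D\sqrt T.
\]
\end{theorem}

Rounding exploits the fact that the agent knows the realized loss vector. A general linear bandit algorithm uses only a bounded unbiased estimate of its loss. The next result shows that this costs a logarithmic factor.

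\begin{theorem}\label{thm:noisy}
Let $D\ge4$ and $T\ge4D^2$. There is a problem with $D$ losses in which every agent that observes only a Bernoulli variable of mean $L_{k_t}(x_t)$ has
\[
R_T=\Omega\bigl(D\sqrt{T\log(T/D^2)}\bigr).
\]
\end{theorem}

In contrast, stochastic linear bandits with a fixed action set admit regret $O(D\sqrt T)$ \citep{W26}. Our proof chains quadratic instances in the style of \citet{S13} at geometrically shrinking scales. \citet{LWZ19} obtained such a logarithm by a multi-stage construction in which the action set changes over time.

\section{Minimax Regret with Known Types}\label{sec:known}

\subsection{Single-Receiver Setting}

Let $n=1$. A realized signal determines the sender's loss against each type, and the observed action reveals the loss against the actual type. Thus Theorem~\ref{thm:finite} applies with $D=m$. When there are few states, only few rounded vectors can occur.

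\begin{theorem}\label{thm:upper}
With one receiver, the sender can guarantee $R_T\le4m\sqrt T$. If $d\le m$, the sender can guarantee
\[
R_T\le4\sqrt{mdT\log\bigl(2em|A|^2/d\bigr)}.
\]
If $d=2$, the sender can guarantee $R_T=O(\sqrt{m|A|^3T})$.
\end{theorem}

These bounds are matched already with two actions and i.i.d.\ types.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $m\ge6$ and $d\ge2$. Each bound below holds for every algorithm on some single-receiver instance with $m$ types, $d$ states and two actions.
\begin{enumerate}
\item[(a)] For every $T$, $\;R_T\ge c\min\{T,\sqrt{m\min\{m,d\}\,T}\}$.
\item[(b)] If $3\le d\le m$ and $T\ge m^C$, then $R_T\ge c\sqrt{mdT\log(em/d)}$.
\end{enumerate}
\end{theorem}

Part (a) embeds a multi-task bandit \citep{DHK07,ABL14} in the space of posteriors. Part (b) hides the optimal posterior among the points of a point--line grid. Gaussian perturbations of the type probabilities prevent the sender from locating it by sequential testing.

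Let $R^\star_T(m,d,|A|)$ be the supremum, over single-receiver instances, of the best achievable regret. Adding strictly dominated actions preserves the lower bounds, so we obtain our main result.

\begin{corollary}\label{cor:main}
Let $m\ge6$ and $|A|\ge2$. Then
\[
R^\star_T(m,d,|A|)=
\begin{cases}
\Theta\bigl(\min\{T,m\sqrt T\}\bigr)&\text{if } d\ge m,\\[2pt]
\Theta\bigl(\sqrt{mdT\log(em/d)}\bigr)&\text{if } 3\le d\le m\text{ and }T\ge m^C,\\[2pt]
\Theta\bigl(\min\{T,\sqrt{mT}\}\bigr)&\text{if } d=2.
\end{cases}
\]
The constants are absolute in the first case and depend only on $|A|$ in the other two.
\end{corollary}

\subsection{Multi-Receiver Setting}

Suppose that the profiles come from a known set $\overline\cK$ of size $D$. Apply Theorem~\ref{thm:finite} with $\cX$ the vertex set of $\cP$ and $v_{\vk}=1-\us(\va(\vk),\theta)$. There are $d|A|^{mn}$ pairs $(\theta,\va)$, and each yields at most $D+1$ rounded vectors. This proves the following.

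\begin{theorem}\label{thm:multi}
With a known set of $D$ type profiles, the sender can guarantee
\[
R_T\le4\sqrt{DT\min\bigl\{D,\ \log\bigl(d|A|^{mn}(D+1)\bigr)\bigr\}}.
\]
\end{theorem}

As a function of $D$ and $T$, the rate $\min\{T,D\sqrt T\}$ is optimal by Theorem~\ref{thm:lower}(a). For $\overline\cK=\cK$, the bound is $m^{n/2}\sqrt T$ up to a polynomial factor, compared with $m^{3n/2}\sqrt{T\log T}$ in \citet{BCCMGT23}. Theorem~\ref{thm:unknownlower} below shows that the exponent $n/2$ is optimal.

\section{Polynomial Regret with Unknown Type Profiles}\label{sec:unknown}

Now the sender knows only that the sequence contains at most $D$ distinct profiles.

\subsection{An Upper Bound of Order $T^{2/3}$}

Not every signal profile can be sent with substantial probability, so we first sort them into levels. For $\theta\in\Theta$ and an integer $j\ge1$, consider the convex set of posteriors
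\[
\Xi_{\theta,j}=\{\xi:\ \xi_\theta/\mu_\theta\ge2^{-j}\xi_{\theta'}/\mu_{\theta'}\text{ for all }\theta'\in\Theta\}.
\]
A signal $\va^r$ is \emph{$(\theta,j)$-admissible} if all its recommendations are best responses to a common posterior in $\Xi_{\theta,j}$. A signal profile is admissible if all its signals are.

\begin{lemma}\label{lem:levels}
Each $(\theta,j)$-admissible signal profile is sent with probability at least $\mu_\theta2^{-j}$ by some scheme in $\cP$. For every $\phi\in\cP$, the profiles that are not $(\theta,j)$-admissible have probability at most $nd2^{-j}$ under $\phi_\theta$.
\end{lemma}

Let $\cF_{\theta,j}$ be the set of \emph{tests} $\vk\mapsto g(\va(\vk))$, where $\va$ is $(\theta,j)$-admissible and $g:A^n\to[-1,1]$. Write $M(f)$ for the mean of $f$ under $M$. The key lemma concerns a random sparse distribution. It says that if each single test is concentrated, then all tests are concentrated simultaneously.

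\begin{lemma}\label{lem:sparse}
Let $M$ be a random distribution on $\cK$ whose support has size at most $D$, and let $\bar M=\E M$. Let $\cF=\cF_{\theta,j}$ and $\delta^2=\max_{f\in\cF}\Var(M(f))$. Then
\[
\E\max_{f\in\cF}|M(f)-\bar M(f)|\le26\,nmD^4\delta.
\]
\end{lemma}

The proof recommends different best responses to an indifferent type. It therefore relies on the convention, built into $\cP$, that receivers follow every persuasive recommendation. It also extends heavy prefixes one coordinate at a time, as in population recovery \citep{WY16}.

We combine the two lemmas with the information-theoretic method of \citet{RV16}, transferred to adversarial problems by minimax duality \citep{BDKP15,LS19}. The resulting algorithm is the solution of a finite zero-sum game.

\begin{theorem}\label{thm:unknownupper}
There is an algorithm that, given $D$, guarantees
\[
R_T=O\bigl(n^2mdD^3\,T^{2/3}\bigr)
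\]
on every sequence with at most $D$ distinct type profiles.
\end{theorem}

If $D$ is also unknown, running this algorithm with $\lceil T^{1/12}\rceil$ in its place gives regret $O((n^2md+D)T^{11/12})$. Indeed, either the guess is a valid bound, or $T\le DT^{11/12}$.

\subsection{The Exponent $2/3$ Is Optimal}

\begin{theorem}\label{thm:unknownlower}
Let $n,q\ge2$, $m=6q+4$ and $D=2^{n+1}+2n(q+1)$. There is an instance with $n$ receivers, $m$ types, two states and two actions such that, for every $T$, every algorithm has
\[
R_T\ge\tfrac1{256}\min\bigl\{T^{2/3}/D,\ \sqrt{q^nT}\bigr\}
\]
on some sequence with at most $D$ distinct profiles.
\end{theorem}

Take $q=2^n$ and $T=q^{3n}$. Then $n$, $m$ and $D$ are $T^{o(1)}$, while the lower bound is $T^{2/3-o(1)}$. This gives the following.

\begin{corollary}
When the set of profiles is unknown, there is no $\varepsilon>0$ for which an algorithm guarantees regret $\mathrm{poly}(n,m,d,|A|,D)\,T^{2/3-\varepsilon}$.
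\end{corollary}

\section{Further Applications}

\paragraph{Stackelberg and Security Games}
In the model of \citet{BBHP15}, a leader who observes the follower's response can compute their own expected loss exactly. With $m$ follower types, Theorem~\ref{thm:finite} gives regret $4m\sqrt T$, whatever the size of the game. For general Stackelberg games this is optimal when $T\ge m^2$. Indeed, the proof of Theorem~\ref{thm:lower} lets the learner choose any posterior in each round, so it also applies when posteriors are read as mixed strategies of a leader with $d$ actions.

\paragraph{Bidding in Combinatorial Auctions}
In the setting of \citet{DS16}, suppose that the opponents use one of $D$ known bid profiles and that the bidder observes only their own utility, normalized to $[0,1]$. Theorem~\ref{thm:finite} gives regret $4D\sqrt T$.

\appendix

\section{Proofs Omitted from Section~\ref{sec:finite}}

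\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $N=1$ the regret is zero, so let $N\ge2$.

\emph{Equation~\eqref{eq:fixed} has a solution.} Substitute $w$ into the first equation. Its right-hand side is then a continuous, bounded function of $\Sigma\succeq\eta^3I$ that is monotone in the semidefinite order. The iterates starting from $\eta^3I$ increase, so they converge to a fixed point.

\emph{The estimator.} Fix a round, condition on the past, and drop the index $t$. Note that $z\sim q$. Let $S=\Sigma-\eta^3I$, so that the eigenvalues of $\Sigma^{-1}S$ lie in $[0,1]$. We have $\eta\,w(y)\,y^\top\Sigma^{-1}y=1-w(y)$. Hence $w(y)\|y\|_{\Sigma^{-1}}\le\eta^{-1/2}$, and
\begin{equation}\label{eq:est1}
|\hat\ell(y)|\le1/\eta,\qquad \sum_yq(y)(1-w(y))=\eta\tr(\Sigma^{-1}S)\le\eta D.
\end{equation}
Let $e_k$ be the $k$-th basis vector. Then $\E\hat\ell(y)=w(y)y^\top\Sigma^{-1}Se_k=w(y)y_k-\eta^3w(y)y^\top\Sigma^{-1}e_k$. Since $\|e_k\|_{\Sigma^{-1}}\le\eta^{-3/2}$,
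\begin{equation}\label{eq:est2}
|\E\hat\ell(y)-w(y)y_k|\le\eta.
\end{equation}
Finally, since $w\le1$,
\begin{equation}\label{eq:est3}
\E\sum_yq(y)\hat\ell(y)^2\le\sum_{y,z}q(y)w(y)\,q(z)w(z)\,(y^\top\Sigma^{-1}z)^2=\tr\bigl((\Sigma^{-1}S)^2\bigr)\le D.
\end{equation}

\emph{The regret.} For every $q^*\in\cQ$, the Pythagorean inequality gives $\KL(q^*\|q_t)\le\KL(q^*\|\tilde q_t)$. In particular $\KL(q^*\|q_1)\le\log N$, and by induction each $q_t$ has full support on $\cZ$. Using $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
\KL(q^*\|q_{t+1})-\KL(q^*\|q_t)\le\eta\langle q^*,\hat\ell_t\rangle+\log\langle q_t,e^{-\eta\hat\ell_t}\rangle\le\eta\langle q^*-q_t,\hat\ell_t\rangle+\eta^2\langle q_t,\hat\ell_t^2\rangle.
\]
Summing and using \eqref{eq:est3}, we get $\E\sum_t\langle q_t-q^*,\hat\ell_t\rangle\le\log N/\eta+\eta DT$. By \eqref{eq:est1}, \eqref{eq:est2} and $w_t(y)y_{k_t}\le y_{k_t}$,
\[
\E\sum_y(q_t(y)-q^*(y))\,y_{k_t}\le\E\langle q_t-q^*,\hat\ell_t\rangle+\eta D+2\eta.
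\]
Taking $q^*=q_x$ for the best decision $x$ gives $R_T\le\log N/\eta+4\eta DT=4\sqrt{DT\log N}$.
\end{proof}

In all lower bounds we draw the adversary's sequence at random and bound the average regret. We use the chain rule for $\KL$, Pinsker's inequality, and $\KL\le\chi^2$. The last of these gives
\begin{equation}\label{eq:kl}
\KL(\mathrm{Ber}(p)\,\|\,\mathrm{Ber}(p'))\le\tfrac{16}3(p-p')^2\qquad\text{for }p'\in[\tfrac14,\tfrac34].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
Let $h=\lfloor D/2\rfloor-1$ and $\cX=[0,1]^h$. (Any finite subset containing the comparators below also works.) The losses are $x_i^2$ and $(1-x_i)^2$ for $i\in[h]$, and the constants $0$ and $1$. If $D$ is odd, one loss is repeated.

Given $\alpha\in[0,1]^h$ and $0<\rho\le1/(4h)$, put probability $\rho\alpha_i$ on $(1-x_i)^2$ and $\rho(1-\alpha_i)$ on $x_i^2$. Put $\frac12-\rho\sum_i\alpha_i(1-\alpha_i)$ on the constant $1$, and the rest on $0$. The mean loss is then
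\[
\tfrac12+\rho\|x-\alpha\|_2^2\in[\tfrac12,\tfrac34].
\]

Let $J=\lfloor\log_{512}(32T/h^2)\rfloor\ge1$. The adversary plays $J$ phases of length $\tau=\lfloor T/J\rfloor$, and uses the loss $0$ afterwards. Draw independent uniform signs $\sigma_{i,j}$. In phase $j$, the losses are drawn i.i.d.\ with parameters
\[
\alpha^j_i=\frac12+\sum_{l\le j}\sigma_{i,l}4^{-l},\qquad \rho_j=\frac{16^j}{32\sqrt\tau}.
\]
Since $64\tau/h^2\ge32T/(Jh^2)\ge512^J/J\ge256^J$, we have $\rho_j\le1/(4h)$.

Fix $i$, $j$, and all signs except $\sigma_{i,j}$. Let $P_\pm$ be the two laws of the history up to the end of phase $j$. Put $a=\alpha_i^{j-1}$, $\delta=4^{-j}$, and $G_\pm=\sum_t(x_{t,i}-a\mp\delta)^2$, where sums range over phase $j$. We claim that
\begin{equation}\label{eq:phase}
\E_+G_++\E_-G_-\ge\tau\delta^2.
\end{equation}
We may assume $\E_+G_+\le\tau\delta^2$, which gives $\E_+\sum_t(x_{t,i}-a)^2\le4\tau\delta^2$. The two mean losses agree before phase $j$ and differ by $4\rho_j\delta|x_{t,i}-a|$ during it. By \eqref{eq:kl},
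\[
\KL(P_+\|P_-)\le\tfrac{16}3\cdot16\rho_j^2\delta^2\cdot4\tau\delta^2=\tfrac13,
\]
so the total variation distance is at most $\frac12$. Moreover, $G_++G_-\ge2\tau\delta^2$ pointwise. Integrating this against $\min\{P_+,P_-\}$ proves \eqref{eq:phase}.

The comparator $\alpha^J$ satisfies $|\alpha^J_i-\alpha^j_i|\le4^{-j}/3$. The average regret is therefore at least
\[
\sum_{j=1}^Jh\rho_j\tau16^{-j}\Bigl(\frac12-\frac19\Bigr)=\frac7{576}\,hJ\sqrt\tau=\Omega(h\sqrt{TJ}).\qedhere
\]
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:known}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\us(a,\xi)=\sum_\theta\xi_\theta\us(a,\theta)$. For each type sequence, choose among the optimal schemes one that maximizes $\sum_k\us(\phi,k)$, where the sum is over all $m$ types. Let $\cX$ be the set of chosen schemes. At every signal, such a scheme recommends to each type a best response that is best for the sender. Otherwise, changing that recommendation would increase one $\us(\phi,k)$ and leave the others unchanged.

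When the signal $\va$ with posterior $\xi$ is drawn, let $v_k=1-\us(a_k,\xi)$. Then $\E[v_k]=1-\us(\phi,k)$, and the observed action determines $v_{k_t}$. Theorem~\ref{thm:finite} gives the first bound.

For the second bound, note that $z_k=0$ if and only if some best response $a$ of type $k$ to $\xi$ has $\us(a,\xi)>1-U$. Thus $z$ is determined by the signs of $m\binom{|A|}2+|A|\le m|A|^2$ affine functions of $(\xi,U)$, a point in an affine space of dimension $d$. For $p\ge d$, any $p$ affine functions on $\R^d$ have at most $\sum_{i\le d}2^i\binom pi\le(2ep/d)^d$ sign vectors in $\{-,0,+\}^p$. This follows from the recursion $F(p,d)\le F(p-1,d)+2F(p-1,d-1)$ for the maximum number $F$ of sign vectors. Hence $\log N\le d\log(2em|A|^2/d)$.

Now let $d=2$. The pairwise comparisons of actions, by the types and by the sender, split the segment of posteriors into $O(m|A|^2)$ pieces. Each piece yields at most $|A|+1$ vectors $z$, so $N=O(m|A|^3)$. As in \citet{ABL14}, run mirror descent on $\cQ$ with the regularizer $-2\sum_y\sqrt{q(y)}$ and the unbiased nonnegative estimator $\hat\ell_t(y)=\one[y=z_t]z_{t,k_t}/q_t(y)$. The unprojected step is $\tilde q_{t+1}^{-1/2}=q_t^{-1/2}+\eta\hat\ell_t$. The Bregman divergence of $q_t$ from $\tilde q_{t+1}$ equals $\eta^2\sum_yq_t\sqrt{\tilde q_{t+1}}\,\hat\ell_t^2$, and $\tilde q_{t+1}\le q_t$. The mirror descent inequality therefore gives
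\[
R_T\le\frac{2\sqrt N}\eta+\eta\sum_t\E\sum_yq_t(y)^{3/2}\hat\ell_t(y)^2\le\frac{2\sqrt N}\eta+\eta T\sqrt N.
\]
Taking $\eta=\sqrt{2/T}$ gives the third bound.
\end{proof}

\paragraph{The instances for Theorem~\ref{thm:lower}}
Let $A=\{0,1\}$, let the sender's payoff be the action, and let the prior be uniform. We describe posteriors by the coordinates $x=\Lambda(\xi_i-1/d)_{i\in[d-1]}$. Given a bounded subset of $\R^{d-1}$ and $\gamma>0$, a large enough $\Lambda$ makes each of its points a posterior with $(1-\gamma)\xi\le\mu$. Such a posterior can be induced with probability $1-\gamma$.

Up to a positive factor, any affine function of $x$ is the advantage of action $1$ over action $0$ for some payoffs in $[0,1]$. We can therefore specify a type by the closed halfspace on which action $1$ is a best response. Each instance also has two \emph{constant} types, which strictly prefer $0$ and $1$, respectively, at every posterior. We reach exactly $m$ types by duplication.

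\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $h=\min\{d-1,\lfloor(m-2)/4\rfloor\}$ and $q=\lfloor(m-2)/(2h)\rfloor\ge2$. Then $h\ge\min\{m,d\}/12$ and $hq\ge m/6$. For $i\in[h]$ and $j\in[q]$, introduce a pair of types with halfspaces $x_i\ge j-\frac13$ and $x_i\le j+\frac13$. Given a signal, let $\chi(i,j)\in\{-1,0,1\}$ be the sum of the actions recommended to this pair, minus one. It vanishes unless $|x_i-j|\le\frac13$, so $\sum_j|\chi(i,j)|\le1$.

Let $\epsilon=\min\{\frac1{4h},\frac18\sqrt{q/T}\}$ and draw $(j_1,\dots,j_h)$ uniformly from $[q]^h$. Types are i.i.d. Each type of each pair $(i,j_i)$ has probability $\epsilon$, and the rest is split equally between the constant types. Given the signal, action $1$ has probability
\[
\tfrac12+\epsilon\sum_i\chi(i,j_i)\in[\tfrac14,\tfrac34].
\]
The comparator induces a posterior with $x_i=j_i$ for all $i\in[h]$ with probability $0.9$, and breaks ties toward action $1$. It earns at least $\frac12+0.9h\epsilon$ per round.

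Let $T_{i,j}=\sum_t|\chi_t(i,j)|$. Fix $i$ and all $j_{i'}$ with $i'\ne i$. Let $P_j$ be the law of the history when $j_i=j$. Let $P_0$ be the law when the probability of the pair $(i,j_i)$ is moved equally to the constant types. By \eqref{eq:kl}, $\KL(P_0\|P_j)\le\frac{16}3\epsilon^2\E_0T_{i,j}$. Since $\sum_jT_{i,j}\le T$, the inequalities of Pinsker and Jensen give
\[
\frac1q\sum_j\E_jT_{i,j}\le\frac Tq+T\epsilon\sqrt{\frac{8T}{3q}}\le0.71\,T.
\]
So the average regret is at least $0.19\,h\epsilon T=0.19\min\{T/4,\sqrt{h\cdot hq\cdot T}/8\}$.
\end{proof}

For part (b) we use a grid of the kind introduced by \citet{E02}. For an integer $s$, let $\mathcal L$ be the set of the $2s^4$ lines in $\R^2$ with slope in $[s]$ and integer intercept in $(-s^3,s^3]$. Let $\cG=[s^2]\times[s^3]$. For $x\in\R^2$, let $u_x\in\R^{\mathcal L}$ be $s^{-1/2}$ times the indicator vector of the lines through $x$.

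Every point lies on at most $s$ lines, with equality on $\cG$. Every line contains at most $s^2$ points of $\cG$. Thus $\|u_x\|\le1$, with equality on $\cG$, and
\begin{equation}\label{eq:grid}
0\le\langle u_x,u_{x'}\rangle\le\frac1s\quad(x\ne x'),\qquad \sum_{j'\in\cG}\langle u_j,u_{j'}\rangle\le s^2\quad(j\in\cG),\qquad \sum_{j\in\cG}u_ju_j^\top\preceq s^2I.
\end{equation}
The last inequality follows from the second, which bounds the row sums of the Gram matrix.

\begin{lemma}\label{lem:search}
There are absolute constants $c_1\in(0,1)$ and $s_0\ge20$ such that the following holds for $s\ge s_0$ and $B=1800\log s$. Let $J$ be uniform on $\cG$, let $g\sim\mathcal N(0,I)$ be independent of $J$, and let $\vartheta=\sqrt B\,u_J+g$. A searcher adaptively picks $y_1,\dots,y_T\in\R^{\mathcal L}$ with $\sum_t\|y_t\|^2\le c_1s^4$. It observes $o_t$, equal to $\langle y_t,\vartheta\rangle$ plus independent standard Gaussian noise, and outputs $\hat J$. Then $\Pr[\hat J=J]\le\frac12$.
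\end{lemma}

\begin{proof}
We use a truncated second moment argument. We may take the searcher to be deterministic. Let $P_j$ be the law of the observations given $J=j$, and let $P_0$ be their law when $\vartheta=g$.

\emph{Innovations.} Put $C_t=(I+\sum_{i\le t}y_iy_i^\top)^{-1}$ and $b_t=C_t\sum_{i\le t}o_iy_i$. After $t$ observations, the posterior of $\vartheta$ is $\mathcal N(b_t,C_t)$ under $P_0$ and $\mathcal N(b_t+\sqrt B\,C_tu_j,C_t)$ under $P_j$. Define
\[
\zeta_t=\frac{o_t-\langle y_t,b_{t-1}\rangle}{\sqrt{1+y_t^\top C_{t-1}y_t}},\qquad w_t=\frac{C_{t-1}y_t}{\sqrt{1+y_t^\top C_{t-1}y_t}},\qquad G_t=\sum_{i\le t}w_iw_i^\top.
\]
Given the past, $\zeta_t$ is $\mathcal N(0,1)$ under $P_0$ and $\mathcal N(\sqrt B\langle w_t,u_j\rangle,1)$ under $P_j$. The Sherman--Morrison formula gives $G_t=I-C_t$. Since also $\|w_t\|\le\|y_t\|$,
\begin{equation}\label{eq:G}
0\preceq G_t\preceq I,\qquad \|G_T\|_F^2\le\tr G_T\le c_1s^4.
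\end{equation}

\emph{Stopped likelihood ratios.} Let $\beta=\frac1{12}\log s$ and $\tau_j=\max\{t\le T:Bu_j^\top G_tu_j\le\beta\}$. This is a stopping time, because $G_{t+1}$ is determined by the first $t$ observations. The density of $P_j$ with respect to $P_0$ up to time $\tau_j$ is
\[
W_j=\exp\Bigl(\sqrt B\sum_{t\le\tau_j}\langle w_t,u_j\rangle\zeta_t-\tfrac B2\,u_j^\top G_{\tau_j}u_j\Bigr).
\]
Let $V_{jj'}=Bu_j^\top G_{\min\{\tau_j,\tau_{j'}\}}u_{j'}$. For bounded predictable $a_t$, we have $\E_0\exp(\sum_ta_t\zeta_t-\frac12\sum_ta_t^2)=1$. Therefore
\begin{equation}\label{eq:moments}
\E_0W_j^2\le e^\beta,\qquad \E_0W_j^4\le e^{6\beta}=\sqrt s,\qquad \E_0[W_jW_{j'}e^{-V_{jj'}}]=1.
\end{equation}

\emph{Second moment.} Let $S=s^{-5}\sum_{j\in\cG}W_ju_ju_j^\top$ and $\omega_{jj'}=s^{-10}\langle u_j,u_{j'}\rangle^2$. Then $\|S\|_F^2=\sum_{j,j'}\omega_{jj'}W_jW_{j'}$. By \eqref{eq:grid}, $\sum_{j,j'}\omega_{jj'}\le(1+s)s^{-5}\le2s^{-4}$.

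Call a pair \emph{bad} if $V_{jj'}>1$. By \eqref{eq:moments}, the other pairs contribute at most $2es^{-4}$ to $\E_0\|S\|_F^2$. By \eqref{eq:grid} and \eqref{eq:G},
\[
\sum_{j'}(Bu_j^\top G_{\tau_j}u_{j'})^2\le B^2s^2.
\]
So each $j$ has at most $B^2s^2$ bad partners $j'$ with $\tau_{j'}\ge\tau_j$, and there are at most $2B^2s^7$ bad ordered pairs. Counting the diagonal separately, their total weight is at most $s^{-5}+2B^2s^7\cdot s^{-12}\le3B^2s^{-5}$. By the Cauchy--Schwarz inequality and \eqref{eq:moments}, they contribute at most
\[
\bigl(3B^2s^{-5}\cdot2s^{-4}\sqrt s\bigr)^{1/2}\le s^{-4}
\]
when $s_0$ is large. Hence $\E_0\|S\|_F^2\le7s^{-4}$.

\emph{Conclusion.} If $\tau_j<T$, then $Bu_j^\top G_Tu_j>\beta$. Thus
\[
\Pr[\tau_J<T]=s^{-5}\sum_j\E_0\bigl[W_j\one[\tau_j<T]\bigr]\le\frac B\beta\,\E_0\tr(G_TS)\le\frac B\beta\sqrt{7c_1}.
\]
Since $B/\beta$ is an absolute constant, this is at most $\frac14$ for small $c_1$. Finally, by the Cauchy--Schwarz inequality,
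\[
\Pr[\hat J=J,\ \tau_J=T]\le s^{-5}\sum_j\E_0\bigl[W_j\one[\hat J=j]\bigr]\le(e^\beta s^{-5})^{1/2}\le\tfrac14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $h=\lfloor(d-1)/2\rfloor$ and $s=\lfloor((m-2)/(4h))^{1/4}\rfloor$. If $s<s_0$, then $m/d=O(1)$ and part (a) suffices. Otherwise $h=\Omega(d)$, $hs^4=\Omega(m)$ and $\log s=\Omega(\log(em/d))$.

\emph{The instance.} Group $2h$ coordinates of the posterior into points $x_1,\dots,x_h\in\R^2$. For each $i\in[h]$ and $l\in\mathcal L$, introduce a pair of types whose halfspaces require $x_i$ to lie on one or the other closed side of $l$. This uses $4hs^4\le m-2$ types. Define $\chi(i,l)\in\{-1,0,1\}$ as in part (a). It vanishes unless $x_i\in l$.

Draw independent copies $(J_i,g_i,\vartheta_i)$, $i\in[h]$, of the variables of Lemma~\ref{lem:search}. Set
\[
\kappa=\sqrt{c_1s^3/(2\pi)},\qquad p_{i,l}=T^{-2/5}+\kappa\,\vartheta_{i,l}/\sqrt T.
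\]
Let $\cE$ be the event that $|\kappa\vartheta_{i,l}|\le T^{1/10}$ for all $i,l$. For $T\ge m^C$ with $C$ large, Markov's inequality gives $\Pr[\cE]\ge0.95$. On $\cE$ we have $p_{i,l}\ge0$ and $\sum_{i,l}p_{i,l}\le mT^{-2/5}\le\frac12$.

On $\cE$, types are i.i.d. Each type of the pair $(i,l)$ has probability $p_{i,l}$, and the rest is split equally between the constant types. Given the signal of round $t$, action $1$ then has probability $\frac12+\nu_t$, where $\nu_t=\sum_{i,l}\chi_t(i,l)p_{i,l}$. Off $\cE$ the adversary uses a constant type, and the regret is zero.

\emph{The sender does not find $J_i$.} Fix $i$. A searcher for $J_i$ can simulate the sender as follows. It draws the variables of the other blocks itself. In round $t$ it draws the sender's signal and measures $y_t=\kappa\sqrt{2\pi/T}\,\chi_t(i,\cdot)$, which satisfies $\|y_t\|^2\le c_1s^4/T$. By adding known terms to $o_t$, it obtains $\sqrt{2\pi}\,\nu_t$ plus standard Gaussian noise. It reports action $1$ if this number is positive.

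Let $\Phi$ be the standard Gaussian distribution function. The simulated action is $1$ with probability $\Phi(\sqrt{2\pi}\,\nu_t)$, which is within $2|\nu_t|^3$ of $\frac12+\nu_t$. On $\cE$, the simulated and true histories can thus be coupled to agree except with probability $2m^3T^{-1/5}\le0.05$. The searcher may output the point $x_{t,i}$ of the posterior in any fixed round $t$. So Lemma~\ref{lem:search} gives
\begin{equation}\label{eq:notfound}
\Pr[\cE\text{ and }x_{t,i}=J_i]\le0.55\qquad\text{for all }t,i.
\end{equation}

\emph{The regret.} The comparator induces $(J_1,\dots,J_h)$ with probability $1-1/T$ and breaks ties toward action $1$. On $\cE$ it earns at least $\frac12+\sum_i\sum_{l\ni J_i}p_{i,l}-1/T$ per round. The sender earns at most $\frac12+\sum_i\sum_{l\ni x_{t,i}}p_{i,l}$. No point lies on more lines than $J_i$, so block $i$ contributes at least $\kappa\sqrt{s/T}\,\langle u_{J_i}-u_{x_{t,i}},\vartheta_i\rangle$ to the difference. By \eqref{eq:grid},
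\[
\langle u_{J_i}-u_{x_{t,i}},\vartheta_i\rangle\ge\sqrt B\bigl(1-\tfrac1s-\one[x_{t,i}=J_i]\bigr)-\max_{x\in\R^2}\langle u_x-u_{J_i},g_i\rangle.
\]
Each vector $u_x$ is determined by at most two lines, so there are at most $s^9$ of them. The maximum is nonnegative, and its mean is at most $\sqrt{18\log s}=\sqrt B/10$. By \eqref{eq:notfound}, the right-hand side multiplied by $\one[\cE]$ has mean at least $\sqrt B\,(0.95-0.05-0.55-0.1)=\sqrt B/4$. The average regret is therefore at least
\[
\tfrac14h\kappa\sqrt{sBT}-1=\Omega\bigl(\sqrt{h\cdot hs^4\cdot T\log s}\bigr).\qedhere
\]
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:unknown}}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Let $\xi^r\in\Xi_{\theta,j}$ witness that $\va^r$ is admissible, and let $p_r=1/\max_{\theta'}(\xi^r_{\theta'}/\mu_{\theta'})$. In state $\theta'$, send $\va^r$ with probability $p_r\xi^r_{\theta'}/\mu_{\theta'}$. Otherwise, recommend best responses to the complementary posterior. In state $\theta$, each of these $n$ probabilities is at least $2^{-j}$. Using one common uniform variable for all receivers proves the first claim.

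For the second claim, the posterior of a signal $\va^r$ satisfies $\xi_{\theta'}/\mu_{\theta'}\propto\phi^r_{\theta'}(\va^r)$. If it lies outside $\Xi_{\theta,j}$, then $\phi^r_\theta(\va^r)\le2^{-j}\sum_{\theta'}\phi^r_{\theta'}(\va^r)$. Summing over signals and receivers gives $nd2^{-j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Call a type \emph{flexible} if it has two best responses at some posterior in $\Xi_{\theta,j}$, and \emph{rigid} otherwise. Best-response regions are closed and $\Xi_{\theta,j}$ is connected, so a rigid type has the same best response throughout $\Xi_{\theta,j}$. For each receiver, merge the rigid types that have the same best response. This changes no value $M(f)$ with $f\in\cF$, and it does not enlarge supports.

\emph{Step 1: testable sets.} Call $B\subseteq\cK_r$ \emph{testable} if $\one_B$ is a convex combination of functions $k\mapsto g(a^r_k)$, with $\va^r$ admissible and $g:A\to[-1,1]$. The set $\cK_r$ and the level sets of admissible signals are testable.

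If $k'$ is flexible, there are admissible signals $\va^+$ and $\va^-$ that differ exactly in coordinate $k'$. Let $g$ equal $1$ at $a^+_{k'}$ and $-1$ elsewhere. Then
\[
\one[k=k']=\tfrac12g(a^+_k)+\tfrac12(-g)(a^-_k),
\]
so $\{k'\}$ is testable. For each $a\in A$, the set $\{k\ne k':a^+_k=a\}$ is also testable. It is a level set of whichever of $\va^+,\va^-$ does not recommend $a$ to $k'$. These sets and $\{k'\}$ form a partition $\Pi_{k'}$ of $\cK_r$.

If $k'$ is rigid, let $\Pi_{k'}$ be the partition into level sets of any admissible signal. In both cases, each cell of $\Pi_{k'}$ is testable and contains at most one element of $\{k'\}\cup\{\text{rigid types}\}$.

The indicator of a product $B$ of testable sets lies in $\co\cF$, so $\Var(M(B))\le\delta^2$. By Chebyshev's inequality,
\begin{equation}\label{eq:hit}
\bar M(B)>2\delta\quad\Longrightarrow\quad\Pr[M(B)>0]\ge\tfrac34.
\end{equation}

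\emph{Step 2: there are few heavy prefixes.} Let $H_\ell$ be the set of prefixes $(k_1,\dots,k_\ell)$ whose probability under $\bar M$ exceeds $2\delta$. Say that $\vk'\in\cK$ \emph{covers} a prefix if $k'_r=k_r$ whenever $k_r$ is flexible. The profiles that cover a given prefix form a product of testable sets, and this product contains every extension of the prefix. By \eqref{eq:hit}, the support of $M$ covers at least $\frac34|H_\ell|$ elements of $H_\ell$ in expectation. Hence some single profile $\vk'$ covers at least $3|H_\ell|/(4D)$ of them.

In a prefix covered by $\vk'$, each coordinate $k_r$ equals $k'_r$ or is rigid. So distinct covered prefixes lie in distinct cells of $\Pi_{k'_1}\times\dots\times\Pi_{k'_\ell}$. By \eqref{eq:hit}, the support of $M$ meets each cell containing a heavy prefix with probability at least $\frac34$. It meets at most $D$ cells in total. Thus $\frac34\cdot\frac{3|H_\ell|}{4D}\le D$, and $|H_\ell|\le2D^2$.

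Let $H=H_n$. Every profile outside $H$ has a shortest prefix that is not heavy. That prefix extends a heavy or empty prefix by one type, so there are at most $2nmD^2$ possibilities for it. Hence $\bar M(\cK\setminus H)\le4nmD^2\delta$.

\emph{Step 3: a spanner.} The restrictions of the tests to $H$ form a compact subset of $\R^H$, which has a barycentric spanner \citep{AK04}. That is, there are $f_1,\dots,f_p\in\cF$, with $p\le|H|\le2D^2$, such that each $f\in\cF$ agrees on $H$ with some $\sum_ic_if_i$, where $|c_i|\le1$. Off $H$, the two functions differ by at most $p+1$. Therefore
\[
\max_{f\in\cF}|M(f)-\bar M(f)|\le\sum_{i=1}^p|M(f_i)-\bar M(f_i)|+(p+1)(M+\bar M)(\cK\setminus H).
\]
The mean of the right-hand side is at most $2D^2\delta+6D^2\cdot4nmD^2\delta\le26\,nmD^4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknownupper}]
If $T>m^{6n}$, then Theorem~\ref{thm:multi} with $\overline\cK=\cK$ gives $R_T\le4m^n\sqrt T\le4T^{2/3}$. So assume $T\le m^{6n}$.

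Any scheme can be simulated by randomizing over the vertices of $\cP$. There are finitely many deterministic policies that play vertices, and finitely many sequences. By the minimax theorem, it suffices to bound the expected regret against an arbitrary known distribution over sequences with at most $D$ distinct profiles.

Let $Z$ be the histogram of the sequence. It determines an optimal scheme $\phi_Z$ in hindsight. It takes at most $(m^n(T+1))^D$ values, so its entropy is at most $H_0=9Dn\log m$.

Fix a round $t$ and condition on the history. Let $M_Z$ be the conditional law of $\vk_t$ given $Z$, and let $\bar M=\E M_Z$. The support of $M_Z$ has size at most $D$. The state and the signals are drawn independently of $(Z,\vk_t)$. So the mutual information between $Z$ and the feedback from playing $\phi$ is
\[
I_t(\phi)=\sum_{\theta,\va}\mu_\theta\,\phi_\theta(\va)\,I\bigl(Z;\va(\vk_t)\bigr),
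\]
which is linear in $\phi$. Let $\psi_t$ maximize it over $\cP$, and let $I_t$ be the maximum.

Let $\delta_{\theta,j}^2=\max_{f\in\cF_{\theta,j}}\Var(M_Z(f))$. For a test $f=g(\va(\cdot))$, Pinsker's inequality gives $I(Z;\va(\vk_t))\ge\frac12\Var(M_Z(f))$. By the first claim of Lemma~\ref{lem:levels},
\[
\delta_{\theta,j}\le\sqrt{2^{j+1}I_t/\mu_\theta}.
\]

The scheme $\bar\phi_t=\E\phi_Z\in\cP$ has conditional expected regret
\[
\Delta_t=\E\sum_{\theta,\va}\mu_\theta\,\phi_{Z,\theta}(\va)\,(M_Z-\bar M)\bigl(\us(\va(\cdot),\theta)\bigr)
\]
in round $t$. Group the signal profiles by the least $j\ge1$ for which they are $(\theta,j)$-admissible. By the second claim of Lemma~\ref{lem:levels}, this $j$ is finite almost surely under $\phi_{Z,\theta}$, and group $j$ has probability at most $nd2^{1-j}$. (For $j=1$ this is trivial.) Lemma~\ref{lem:sparse} and $\sum_\theta\sqrt{\mu_\theta}\le\sqrt d$ now give
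\[
\Delta_t\le\sum_\theta\sum_{j\ge1}\mu_\theta\,nd2^{1-j}\cdot26\,nmD^4\delta_{\theta,j}\le\Gamma\sqrt{I_t},\qquad \Gamma=182\,n^2md^{3/2}D^4.
\]

The sender plays $(1-\gamma)\bar\phi_t+\gamma\psi_t$. This gains information at least $\gamma I_t$, so the chain rule gives $\gamma\sum_t\E I_t\le H_0$. The expected regret is at most
\[
\gamma T+\Gamma\sum_t\E\sqrt{I_t}\le\gamma T+\Gamma\sqrt{TH_0/\gamma}.
\]
With $\gamma=(\Gamma^2H_0/T)^{1/3}$, this equals $2(\Gamma^2H_0)^{1/3}T^{2/3}=O(n^2mdD^3T^{2/3})$. If this $\gamma$ exceeds $1$, the bound exceeds $T$ and holds trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknownlower}]
\emph{The instance.} Let $A=\{0,1\}$. The sender earns $1$ if an odd number of receivers play $1$, and $0$ otherwise. The prior on the two states is uniform. Let $\Lambda=2nq$, and describe a posterior by $x=\Lambda(2\xi_1-1)\in[-\Lambda,\Lambda]$. The $q+1$ points of $\{-\Lambda\}\cup[q]$ are called \emph{options}. Each receiver has the following $6q+4$ types.
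\begin{itemize}
\item Two \emph{constant} types, which always play $0$ and $1$, respectively.
\item For each option $j$, two \emph{guards}, with halfspaces $x\ge j-\frac14$ and $x\le j+\frac14$.
\item For $j\in[q]$ and $c,b\in\{0,1\}$, a type $(j,c,b)$. It plays $c$ if $x<j-\frac13$, plays $b$ if $|x-j|<\frac13$, and plays $1-c$ if $x>j+\frac13$. It switches action exactly once, so it is given by a halfspace.
\end{itemize}

A \emph{guard profile} gives one receiver a guard type and all others the constant type $0$. A \emph{constant profile} uses only constant types. For $\vj\in[q]^n$ and $c\in\{0,1\}^n$, the corresponding \emph{planted profile} gives receiver $r$ the type $(j_r,c_r,b_r)$, where
\[
b_r=c_r\oplus c_{r+1}\quad(r<n),\qquad b_n=c_n\oplus c_1\oplus1.
\]
Let $\lambda=1/(8n(q+1))$ and $0<\epsilon\le\lambda$. Under $P_{\vj}$, profiles are i.i.d. A profile is a uniform guard profile with probability $\frac12$, a uniform constant profile with probability $\frac12-\epsilon$, and a planted profile for $\vj$ with uniform $c$ with probability $\epsilon$. At most $D$ profiles occur. Let $P_0$ be the law with $\epsilon=0$.

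\emph{Observations.} Call a round \emph{regular} if the posterior of every receiver $r$ is within $\frac14$ of an option $o_r$. In a regular round, the planted type of receiver $r$ plays $c_r$ if $o_r<j_r$, plays $1-c_r$ if $o_r>j_r$, and plays $b_r$ if $o_r=j_r$.

If $\mathbf o\ne\vj$, the actions reveal $c_r$ for every $r$ with $o_r\ne j_r$. The remaining bits of $c$ are then recovered by going backwards around the cycle. So the planted actions are uniform on $\{0,1\}^n$, and the observation has the same law under $P_{\vj}$ and $P_0$. If $\mathbf o=\vj$, the planted actions are uniform on the vectors of odd weight.

Under $P_{\vj}$, every action profile has probability at least $2^{-n}/4$, whatever the signals. By $\KL\le\chi^2$, the divergence in a regular round with $\mathbf o=\vj$ is at most $4\epsilon^2$. In an irregular round it is at most $2^{n+2}\epsilon^2$. Let $T_{\vj}$ and $T_{\rm irr}$ count these two kinds of rounds. Then
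\begin{equation}\label{eq:klmulti}
\KL(P_0\|P_{\vj})\le4\epsilon^2\bigl(\E_0T_{\vj}+2^n\E_0T_{\rm irr}\bigr).
\end{equation}

\emph{Payoffs.} Exactly one of the two guards of option $j$ plays $1$, unless the posterior is within $\frac14$ of $j$. So the guard profiles contribute at most $\frac14+\frac1{4(q+1)}$ to the expected payoff, with equality when all posteriors are options. In an irregular round this upper bound drops by $2\lambda$.

Let $V=\frac12+\frac1{4(q+1)}$. Under $P_{\vj}$, a round counted by $T_{\vj}$ pays at most $V+\epsilon/2$, and every other round pays at most $V$. Under $P_0$, every round pays at most $V$, and an irregular one pays at most $V-\lambda$.

The comparator splits the prior of receiver $r$ into the posteriors $j_r$ and $-\Lambda$, independently across receivers given the state. The second posterior has probability $j_r/(\Lambda+j_r)\le1/(2n)$. So $\mathbf o=\vj$ with probability at least $\frac12$. The comparator earns at least $V+\epsilon/4$ under $P_{\vj}$, and exactly $V$ under $P_0$.

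\emph{Conclusion.} Let $R$ be the worst-case regret of the algorithm. Its regret under $P_0$ shows that $\E_0T_{\rm irr}\le R/\lambda$. Choose
\[
\epsilon=\min\Bigl\{\lambda,\ \tfrac1{16}\sqrt{q^n/T},\ \tfrac1{16}\sqrt{\lambda/(2^nR)}\Bigr\},
\]
where the last term is infinite if $R=0$. By \eqref{eq:klmulti}, the bound $\sum_{\vj}T_{\vj}\le T$, and the inequalities of Pinsker and Jensen,
\[
q^{-n}\sum_{\vj}\E_{\vj}T_{\vj}\le\frac T{q^n}+T\epsilon\sqrt{2\Bigl(\frac T{q^n}+\frac{2^nR}\lambda\Bigr)}\le\frac T4+\frac T8.
\]
Hence $R\ge\frac{\epsilon T}4-\frac\epsilon2\cdot\frac{3T}8=\frac{\epsilon T}{16}$. We have $1/\lambda\le4D$ and $2^n\le D$. The three possible values of $\epsilon$ therefore give, respectively,
\[
R\ge\frac T{64D},\qquad R\ge\frac{\sqrt{q^nT}}{256},\qquad R\ge\frac{T^{2/3}}{64D^{2/3}}.
\]
Each of these implies the claim.
\end{proof}

\end{document}
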